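\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\HAlg{\operatorname{HAlg}}
\newcommand\Ho{\operatorname{Ho}}
\newcommand\Map{\operatorname{Map}}
\newcommand\map{\operatorname{map}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Der{\operatorname{Der}}
\newcommand\Fun{\operatorname{Fun}}
\newcommand\Tot{\operatorname{Tot}}
\newcommand\Tw{\operatorname{Tw}}
\newcommand\op{\mathrm{op}}
\newcommand\Cat{\mathbf{Cat}}
\newcommand\Flat{\mathbf{Flat}}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\Fp{\mathbb F_p}
\newcommand\ca{\mathcal A}
\newcommand\cc{\mathcal C}
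\newcommand\ce{\mathcal E}
\newcommand\cf{\mathcal F}
\newcommand\cg{\mathcal G}
\newcommand\ck{\mathcal K}
\newcommand\cp{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\ct{\mathcal T}
\newcommand\cv{\mathcal V}


\begin{document}
\title{On flat homotopy varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a simplicial algebraic theory satisfies the axioms of commutative rings up to
unspecified homotopies and that its free algebras have the homotopy groups of polynomial rings.
We prove that its homotopy algebras are the simplicial commutative algebras over a unique
simplicial commutative ring. The same condition for associative rings characterizes algebras
over connective $E_2$-rings.
\end{abstract}

\maketitle

\section{Introduction}

A simplicial algebraic theory is an algebraic theory in the sense of F.~W.~Lawvere \cite{La}
whose $n$-ary operations form a space $T_n$ instead of a set. The homotopy algebras of such a
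theory form a \textit{homotopy variety}. They can be replaced by strict algebras of the same
theory (B.~Badzioch \cite{Ba}, J.~Bergner \cite{Be}), and homotopy varieties were characterized
by J.~Rosick\'y \cite{Ro} and, for $\infty$-categories, by J.~Lurie \cite{HTT}. These results
start from a given simplicial theory. They do not tell us which simplicial theories extend a
classical one. For modules, the answer belongs to Morita theory: additive one-sorted theories
correspond to connective ring spectra (cf.\ \cite{Sch}). We will answer the question for
commutative and for associative algebras, assuming that the operations remain polynomials.

There are two familiar homotopical versions of commutative algebra (see \cite{SAG}, 25.1). Over a
simplicial commutative ring, free algebras have polynomial homotopy groups; geometrically,
affine spaces are flat. The theory of $E_\infty$-rings allows many more base rings, such as the
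sphere or connective $K$-theory, but it loses this property. One can ask for a third version
which keeps the flatness and has new base rings. Our main result says that there is none.

More precisely, consider a one-sorted simplicial theory with operations $0,1,+,-,\cdot$ which
satisfy the axioms of commutative rings up to homotopy. The homotopies are not specified and no
coherence is required. We call the theory \textit{flat} if
$$
\pi_*(T_n)=\pi_*(T_0)[x_1,\dots,x_n]
$$
for all $n$. We prove in \ref{main} that \textit{every flat theory is the theory of simplicial
commutative $R$-algebras for a unique simplicial commutative ring $R$}, and that this is an
equivalence of $\infty$-categories. Thus a condition on homotopy groups forces all the ring
axioms to hold strictly. There is no restriction on the characteristic, or on the size of
$\pi_*(T_0)$. With non-commuting variables the outcome is different: \textit{flat theories of
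associative rings are equivalent to connective $E_2$-rings}. In both cases we get an intrinsic
characterization of the corresponding homotopy varieties (see \ref{char}).

The obstructions to making the ring axioms coherent are those of W.~G.~Dwyer, D.~M.~Kan and
J.~H.~Smith \cite{DKS}. They lie in the cohomology of categories \cite{BW}, which was applied to
theories by M.~Jibladze and T.~Pirashvili \cite{JP}; see \cite{BP} for a recent study of
deformations of theories. Our work consists in computing these groups. In the commutative case
they are the groups $\Ext^*(\Omega,O\otimes M)$ of extensions, natural in a polynomial ring, of
its K\"ahler differentials by the ring itself. We show that, over $\Fp$, there is exactly one
such class up to a scalar, in degree $2$, and that it disappears over $\Z$. In fact, we determine
$\Ext^*(G(\Omega),O)$ over $\Fp$ for every strict polynomial functor $G$ (see \ref{charp}).

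The starting point of this computation is the description of the self-extensions of the additive
group by L.~Breen \cite{Br}, in the form given by V.~Franjou, J.~Lannes and L.~Schwartz
\cite{FLS}. The closest rigidity results known to us concern ring stacks in the sense of
V.~Drinfeld \cite{Dr}: S.~Mondal \cite{Mo} proved that de Rham cohomology has a unique
functorial deformation, and D.~Lahoti and D.~Manam \cite{LM} study cohomology theories inside
the moduli of ring stacks. The use of weights of the multiplicative monoid is familiar from this
subject. The associative case is easier and rests on a combinatorial theorem of M.~Markl
\cite{Ma}.

\section{Flat theories}

We replace fibrant simplicial categories by their coherent nerves and use the language of
\cite{HTT} and \cite{HA}. A \textit{theory} is an $\infty$-category $\ct$ with finite products
whose objects are the powers of one object $X$. The $\infty$-category $\HAlg(\ct)$ consists of
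the finite product preserving functors from $\ct$ to spaces. We always write $\cf=\ct^{\op}$ and
identify it with the full subcategory of $\HAlg(\ct)$ on the free algebras $F_0,F_1,\dots$. Thus
$$
T_n=\Map(X^n,X)=\Map(F_1,F_n).
$$
Recall that $\HAlg(\ct)$ is the free completion of $\cf$ under sifted colimits (\cite{HTT},
5.5.8.15). A functor $\Phi:\cf'\to\cf$ preserving finite coproducts induces a restriction functor
$\Phi^*:\HAlg(\ct)\to\HAlg(\ct')$. It preserves limits and sifted colimits, and its left adjoint
extends $\Phi$.

Two cases will be treated in parallel.

In the \textit{commutative case}, $\cR$ is the $\infty$-category of simplicial commutative rings,
$\otimes$ is its coproduct and $A_n=\Z[x_1,\dots,x_n]$.

In the \textit{associative case}, $\cR$ is the $\infty$-category of connective $E_1$-ring
spectra, $\otimes$ is the smash product and $A_n=\Z\langle x_1,\dots,x_n\rangle$.

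In both cases $\ca\subseteq\cR$ denotes the full subcategory of finitely generated free objects.
Then $\cR=\HAlg(\ca^{\op})$, and $\pi_0$ identifies $\Ho(\ca)$ with the category of the rings
$A_n$. A \textit{base ring} is an associative algebra $R$ in $(\cR,\otimes)$. It is just a
simplicial commutative ring in the first case and a connective $E_2$-ring in the second
(\cite{HA}, 2.4.3 and 5.1.2.2). An \textit{$R$-algebra} is a left $R$-module in $(\cR,\otimes)$,
and $\cR_R$ denotes the $\infty$-category of $R$-algebras. In the commutative case it is
$R\downarrow\cR$.

A \textit{ring theory} is a theory $\ct$ together with a ring structure on the object $X$ of
$\Ho(\ct)$, commutative in the commutative case. It amounts to a finite coproduct preserving
functor
$$
\iota:\Ho(\ca)\to\Ho(\cf),\qquad \iota(A_n)=F_n .
$$
Each $T_n$ is then a ring in the homotopy category of spaces. In particular, its components are
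simple spaces. For $i\geq1$, the group $\pi_i(T_n)$, taken at $0$, is the kernel of the split
surjection of rings $[S^i,T_n]\to\pi_0(T_n)$, where $[-,-]$ denotes free homotopy classes. The
projections $X^n\to X$ determine a homomorphism $A_n\to\pi_0(T_n)$, and so $\pi_i(T_n)$ is an
$A_n$-bimodule for every $i\geq0$. We put $M_i=\pi_i(T_0)$.

\begin{defi}\label{flat}
A ring theory is called \textit{flat} if, for all $i,n\geq0$, the map
$$
M_i\otimes_\Z A_n\to\pi_i(T_n),\qquad m\otimes a\mapsto ma,
$$
is an isomorphism of $A_n$-bimodules.
\end{defi}

In the associative case this includes the requirement that the variables commute with constants.
A morphism of ring theories is a functor $\cf\to\cf'$ together with an isomorphism between the
two resulting functors $\Ho(\ca)\to\Ho(\cf')$. Formally, flat theories form a full subcategory
$$
\Flat\subseteq\Cat_\infty\times_{\Cat_1}(\Ho(\ca)\downarrow\Cat_1),
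$$
where $\Cat_1$ is the $(2,1)$-category of small categories.

\begin{exam}\label{standard}
Let $R$ be a base ring. The objects $R\otimes A$, $A\in\ca$, span a full subcategory
$\cf_R=\ct_R^{\op}$ of $\cR_R$. The forgetful functor $\cR_R\to\cR$ is conservative and preserves
limits and sifted colimits, so $\cR_R\simeq\HAlg(\ct_R)$. Since
$\pi_*(R\otimes A)=\pi_*(R)\otimes\pi_0(A)$, the theory $\ct_R$ is flat.
\end{exam}

A \textit{natural system} $D$ on a category assigns an abelian group $D(f)$ to each morphism $f$,
together with functorial maps $D(f)\to D(hfg)$ (see \cite{BW}). For an abelian group $M$, we have
the natural system
$$
D_M(f:A\to A')=\Der(A,M\otimes A')
$$
on $\Ho(\ca)$, where $A$ acts through $f$.

\begin{lemma}\label{system}
Let $\ct$ be flat and $i\geq1$. The natural system
$f\mapsto\pi_i(\Map(\iota A,\iota A'),\iota f)$ on $\Ho(\ca)$ is isomorphic to $D_{M_i}$.
\end{lemma}
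\begin{proof}
The ideal $\pi_i(T_n)$ of $[S^i,T_n]$ has square zero. Indeed, the multiplication
$T_n\times T_n\to T_n$ induces a group homomorphism on $\pi_i$, and this kills both $(a,0)$ and
$(0,b)$. By the definition of the ring structure, we have
$$
[S^i,\Map(\iota A,F_n)]\cong\Hom(A,[S^i,T_n]),
$$
naturally in both variables, where $\Hom$ denotes ring homomorphisms. The homomorphisms lying
over $\iota f$ are the derivations from $A$ to $\pi_i(T_n)$. The two additions on this set agree
by the Eckmann--Hilton argument. Finally, the isomorphism in \ref{flat} is natural in $A_n$.
\end{proof}

\section{Liftings}

Let $L$ be a simplicial set mapping to the nerve of a category which carries a natural system
$D$. We put
$$
C^q(L;D)=\prod_{\sigma\in L_q}D(\sigma_{0q}),
$$
where $\sigma_{0q}$ is the edge from the first vertex of $\sigma$ to the last one. This is a
cosimplicial abelian group, and we denote its cocycles and cohomology by $Z^q(L;D)$ and
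$H^q(L;D)$. For the nerve of a category we get the cohomology of \cite{BW}.

The next statement is a form of the obstruction theory of \cite{DKS}. We give a proof because we
need the whole space of liftings.

\begin{propo}\label{lift}
Let $\cf$ be an $\infty$-category whose mapping spaces have simple components, and let
$\iota:L\to\Ho(\cf)$ be a diagram. Let $D_i$ be the natural system of the $i$-th homotopy groups
of the mapping spaces of $\cf$. If $H^q(L;D_i)=0$ for all $q\geq0$ and $i\geq1$, then the space
of liftings of $\iota$ to $\cf$ is contractible.
\end{propo}
\begin{proof}
For a simplicial set $K$ over $L$, let $W(K)$ be the fibre of $\Fun(K,\cf)\to\Fun(K,\Ho(\cf))$
over $\iota$. Since $\cf\to\Ho(\cf)$ is a conservative categorical fibration, $W(K)$ is a Kan
complex, and $W$ sends monomorphisms to fibrations and colimits to limits. For the set $K_0$ of
vertices, $W(K_0)$ has a single vertex. It is the product of the classifying spaces of the
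identity components of $\Map(\iota v,\iota v)$, $v\in K_0$. Thus it is simply connected and
$\pi_{i+1}W(K_0)=C^0(K;D_i)$.

Let $Y(K)$ be the fibre of $W(K)\to W(K_0)$. Then $Y$ also sends monomorphisms to fibrations and
colimits to limits. Hence $Y(L)$ is the homotopy limit of the spaces $Y(\Delta^n)$, taken over
the dual of the category of simplices $\sigma:\Delta^n\to L$. Restriction to the edges $(a-1,a)$
identifies $Y(\Delta^n)$, up to equivalence, with a product of $n$ components of mapping spaces.
So it is connected and simple. Restriction to all edges gives a natural isomorphism
$$
\pi_iY(\Delta^n)\cong Z^1(\Delta^n;D_i).
$$
Here the cocycle condition says that composition induces on $\pi_i$ the sum of its two partial
maps, and a cocycle is freely determined by its values on the edges $(a-1,a)$.

A free category has no cohomology in degrees $\geq2$ (\cite{BW}, 6.3). Therefore
$$
0\to\pi_iY(\Delta^n)\to C^1(\Delta^n;D_i)\to C^2(\Delta^n;D_i)\to\cdots
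$$
is exact. As a functor of $\sigma$, the group $C^q(\Delta^n;D_i)$ is the right Kan extension of
$\tau\mapsto D_i(\tau_{0q})$ from the discrete set $L_q$. It has no higher limits and its limit
is $C^q(L;D_i)$. We get
$$
{\lim}^0\pi_iY=Z^1(L;D_i),\qquad {\lim}^s\pi_iY=H^{s+1}(L;D_i)=0\quad(s\geq1).
$$

Now we climb the Postnikov tower of the diagram $Y(\Delta^n)$ (see \cite{DK}). The obstruction to
lifting a point of the homotopy limit to the $i$-th stage lies in $\lim^{i+1}\pi_iY$, and the
space of its lifts has homotopy groups $\lim^{i-*}\pi_iY$. Consequently, $Y(L)$ is non-empty and
connected, and $\pi_iY(L)=Z^1(L;D_i)$.

The connecting map $\pi_{i+1}W(L_0)\to\pi_iY(L)$ is, up to sign, the coboundary
$C^0(L;D_i)\to Z^1(L;D_i)$. By naturality this is checked on a single edge, where the
automorphisms of the two ends act by composition. The coboundary is bijective because $H^0$ and
$H^1$ vanish. Hence $W(L)$ is contractible.
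\end{proof}

\section{Polynomial rings}

In this section we prove that $H^*(\ca;D_M)=0$ in the commutative case.

Let $k$ be $\Z$ or $\Fp$ and let $\cc_k$ be the category of the rings $k[x_1,\dots,x_r]$,
$r\geq0$. A \textit{module} is a functor $N$ on $\cc_k$ with a natural $A$-module structure on
each $N(A)$. It is \textit{pointwise free} if all these $A$-modules are free. Tensor products and
exterior powers of modules are formed pointwise over $A$. We will use the modules
$$
O(A)=A,\qquad \Omega(A)=\Omega^1_{A/k},\qquad B(A)=A\otimes_kA,
$$
where $A$ acts on the first factor of $B(A)$, and the modules $P_r$, where $P_r(A)$ is the free
$A$-module on the set $A^r$. Since $\Hom(P_r,N)=N(k[x_1,\dots,x_r])$, the $P_r$ are projective
generators. Moreover, $P_r\otimes P_s=P_{r+s}$.

The Hochschild complex is a complex of modules $C$ with $C_n=B^{\otimes n}$. It is the bar
complex of the $O$-algebra $B$ augmented by the multiplication. Its first differential is zero,
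so $C=O\oplus C_{\geq1}$. By the Hochschild--Kostant--Rosenberg theorem, $H_n(C)=\Lambda^n\Omega$
(see \cite{Lo}, 3.2.2).

Let $\cg(k)$ be the category of all functors from finitely generated free $k$-modules to
$k$-modules. It contains the inclusion $I$ and the symmetric powers $S^m$. The functor $I$ has a
resolution by finite sums of the projective functors $V\mapsto k[V^r]$, where $k[V^r]$ is the
free module on the set $V^r$. For $\Z$ this is the Breen--Deligne resolution (see \cite{Sc},
Lecture IV), and for $\Fp$ see \cite{FLS}, 10.1. Such a resolution extends to all free
$k$-modules by filtered colimits. Evaluating it at $A$ and tensoring with $A$, we get a
resolution of $B$ by finite sums of the $P_r$, which we call the \textit{linear resolution}. It
shows that
\begin{equation}\label{adj}
\Ext^*(B,O\otimes_kM)=\bigoplus_{m\geq0}\Ext^*_{\cg(k)}(I,S^m\otimes_kM)
\end{equation}
for every $k$-module $M$.

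A module is \textit{of type $FP_m$} if it has a resolution by sums of the $P_r$ which are finite
in degrees $\leq m$. Every module is of type $FP_{-1}$. As for modules over a ring, the class
$FP_m$ is closed under extensions and contains $N/N'$ whenever $N$ is $FP_m$ and $N'$ is
$FP_{m-1}$. It also contains every module with a left resolution whose terms in degrees $\leq m$
are $FP_\infty$. Pointwise free modules of type $FP_\infty$ will be called \textit{good}. They
are closed under tensor products, and $B$ is good.

\begin{lemma}\label{finite}
The module $\Omega$ is good.
\end{lemma}
\begin{proof}
We first show that $\Lambda^nP$ is $FP_\infty$ when $P$ is a finite sum of the $P_r$. Such a $P$
is the free module $O[Y]$ on a finite coproduct $Y$ of representable functors. Let
$Y'\subseteq Y^n$ be the union of the diagonals $y_a=y_b$. All intersections of diagonals are
powers of $Y$, so the Mayer--Vietoris resolution shows that $O[Y^n]/O[Y']$ is $FP_\infty$. This
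module is pointwise free over the group ring of $\Sigma_n$, and $\Lambda^nP$ is its module of
coinvariants twisted by the sign. The bar resolution of $\Sigma_n$ gives the claim.

Next, let $N$ be pointwise free and $FP_m$. Apply $\Lambda^n$ to the simplicial resolution of $N$
given by the Dold--Kan correspondence. The resolution is pointwise a homotopy equivalence, and so
it remains a resolution. Hence $\Lambda^nN$ is $FP_m$.

Assume now that $\Omega$ is $FP_m$, $m\geq-1$. Then so are all $H_n(C)$. If all modules of
boundaries of $C$ are $FP_l$, where $l\leq m$, then all modules of cycles are $FP_l$, and thus
all modules of boundaries are $FP_{l+1}$. So they are $FP_m$. Since $\Omega$ is the quotient of
$C_1$ by its boundaries, it is $FP_{m+1}$.
\end{proof}

From now until the end of the proof of \ref{charp}, we take $k=\Fp$ and write
$E^i(N)=\Ext^i(N,O)$. Since $\Hom(P_{r+s},O)=\Hom(P_r,O)\otimes\Hom(P_s,O)$, good modules satisfy
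the K\"unneth formula
$$
E^*(N\otimes N')=E^*(N)\otimes E^*(N').
$$

Let $\cp_w$ be the category of homogeneous strict polynomial functors of degree $w\geq1$ over
$k$, with finite dimensional values (see \cite{FS}). Its objects have finite length, and
$\Hom(G,S^w)$ is naturally the dual of $G(k)$ (\cite{FS}, 2.10). By extension of scalars,
$G\in\cp_w$ can be applied to any pointwise free module $N$, and $G(N)$ is exact in $G$. The
Frobenius twist $I^{(j)}$ gives the base change $N^{(j)}$ of $N$ along $a\mapsto a^{p^j}$. We
have $P_r^{(j)}=P_r$, so twists of good modules are good. A \textit{twisted tensor power} is a
functor $I^{(j_1)}\otimes\dots\otimes I^{(j_n)}$. The first part of the next lemma is a well
known weak form of Steinberg's tensor product theorem.

\begin{lemma}\label{dev}
{\rm(a)} Every $G\in\cp_w$ has a finite filtration whose factors are quotients of twisted tensor
powers.

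{\rm(b)} Let $H$ be a half exact contravariant functor on $\cp_w$ which sends epimorphisms to
monomorphisms. If $H$ vanishes on twisted tensor powers, then $H=0$.

{\rm(c)} If $N$ is good, then $G(N)$ is good.
\end{lemma}
\begin{proof}
For (a), it suffices to find a non-zero map from a twisted tensor power to any $G\neq0$. Take the
greatest $n$ such that $G(k^n)$ has a non-zero weight vector $\xi$ all of whose $n$ weights are
positive. Consider the polynomial law $V^n=\Hom(k^n,V)\to G(V)$ given by $v\mapsto G(v)\xi$. It
is homogeneous in each of its $n$ arguments, and it is additive in each of them by the maximality
of $n$. An additive homogeneous polynomial is a linear form in the $p^j$-th powers of the
coordinates, for some $j$. So the law factors through a twisted tensor power. It is non-zero for
$V=k^n$.

Part (b) follows from (a). So does (c): if all $G(N)$ are $FP_{m-1}$, then $G(N)$ is $FP_m$ for
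every quotient $G$ of a twisted tensor power, and hence for every $G$.
\end{proof}

We put $\ce=E^*(B)$ and $\ce_j=\Ext^*_{\cg(k)}(I,S^{p^j})$. The following theorem is the known
computation on which we build (\cite{Br}; \cite{FLS}, Sections 6 and 7).

\begin{theo}[Breen; Franjou, Lannes, Schwartz]\label{fls}
The groups $\Ext^*_{\cg(k)}(I,S^m)$ vanish unless $m$ is a power of $p$. The space $\ce_j^i$ is
one-dimensional if $i\geq0$ is divisible by $2p^j$, and it is zero otherwise. The $p$-th power
map $S^{p^j}\to S^{p^{j+1}}$ induces a surjection $\ce_j\to\ce_{j+1}$.
\end{theo}

Suppose that the multiplicative monoid of $A$ acts, naturally and $A$-linearly, on the values
$N(A)$ of a good module. The action is a map $P_1\otimes N\to N$. It induces a coaction
$E^*(N)\to k[t]\otimes E^*(N)$ with $t$ grouplike, that is, a grading of $E^*(N)$ by
\textit{weights}. Equivariant maps preserve weights, and weights add under tensor products.

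We let $a$ act on $B(A)$ as the multiplication by $1\otimes a$. This action lifts to the linear
resolution, where it induces $f(x)\mapsto f(tx)$ on $\Hom(P_r,O)$. So the weight decomposition of
$\ce$ is (\ref{adj}), that is, $\ce=\bigoplus_j\ce_j$ with $\ce_j$ of weight $p^j$. The
multiplication $B\otimes B\to B$ makes $\ce$ a coalgebra. It is equivariant for the action on
either factor alone, and hence each $\ce_j$ is a subcoalgebra. Its grouplike element is
$$
\varepsilon_j:B\to O,\qquad \varepsilon_j(b\otimes c)=bc^{p^j}.
$$

Let $J_j$ be the kernel of $\varepsilon_j$. It is good and stable under the action, and
$E^*(J_j)=\ce/k\varepsilon_j$. The weight $p^j$ part of $E^*(J_j)$ is the part $\bar\ce_j$ of
$\ce_j$ of positive degree; it begins in degree $2p^j$. There is an equivariant isomorphism of
$O$-algebras $B^{(1)}\cong B$ sending $1\otimes(b\otimes c)$ to $b^p\otimes c$. It identifies
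$\varepsilon_j^{(1)}$ with $\varepsilon_{j+1}$ and $J_j^{(1)}$ with $J_{j+1}$.

\begin{propo}\label{coalg}
{\rm(a)} The weight $p^{j+1}$ part of $E^{2p^{j+1}}(S^pJ_j)$ is one-dimensional. It is mapped
injectively by the restrictions along $J_j^{\otimes p}\to S^pJ_j$ and $J_j^{(1)}\to S^pJ_j$.

{\rm(b)} The graded dual of the coalgebra $\ce_j$ is a polynomial algebra on a generator $u_j$ of
degree $2p^j$.
\end{propo}
\begin{proof}
Put $d=2p^{j+1}$. For $G\in\cp_p$, let $H^i(G)$ be the weight $p^{j+1}$ part of $E^i(G(J_j))$.
The twisted tensor powers in $\cp_p$ are $I^{(1)}$ and $I^{\otimes p}$. A sum of $p$ powers of
$p$ equals $p^{j+1}$ only if all of them equal $p^j$. Therefore
$$
H^*(I^{(1)})=\bar\ce_{j+1},\qquad H^*(I^{\otimes p})=\bar\ce_j^{\otimes p}.
$$
Both vanish in degrees $<d$. By \ref{dev}(b) and induction on $i$, we have $H^i=0$ for $i<d$.
Hence $H^d(S^p)$ embeds in the one-dimensional space $H^d(I^{\otimes p})$.

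Consider the endomorphism $\psi(b\otimes c)=b\otimes c^p$ of the $O$-algebra $B$. The Frobenius
of $A$ is $k$-linear, so $\psi$ lifts to the linear resolution. There it induces
$f(x)\mapsto f(x^p)=f(x)^p$ on $\Hom(P_r,O)$. By \ref{fls}, $\psi$ induces a surjection of
coalgebras $\ce_j\to\ce_{j+1}$, which is bijective in degree $d$. The restriction
$\psi:J_{j+1}\to J_j$ is the composition
$$
J_j^{(1)}\to S^pJ_j\xrightarrow{\mu}J_j,
$$
where $\mu$ is the multiplication. Let $0\neq e\in\ce_j^d$. Since $\mu$ carries the action of $a$
to that of $a^p$, the class $\mu^*e$ has weight $p^{j+1}$. Its restriction to $J_j^{(1)}$ is
$\psi^*e\neq0$. This proves (a).

Let $u_j$ span the dual of $\ce_j^{2p^j}$. By (a), the pullback of $e$ to $J_j^{\otimes p}$ is
non-zero, which means that $u_j^p\neq0$. The dual of $\ce_{j+1}$ is a subalgebra of the dual of
$\ce_j$, and so $u_j^p$ is a non-zero multiple of $u_{j+1}$. This holds for all $j$, hence no
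power of $u_j$ vanishes. Now (b) follows from the dimensions in \ref{fls}.
\end{proof}

\begin{lemma}\label{ss}
For each $j\geq0$, there is a first quadrant cohomological spectral sequence with the terms
$$
E_2^{s,n}=E^s(\Lambda^n\Omega^{(j)}),\qquad n\geq1,
$$
whose abutment is one-dimensional and lies in total degree $2p^j+1$. If a class
$\theta\in E^{2p^j}(\Omega^{(j)})$ has a non-zero image in the abutment, then its pullback along
the projection $J_j\to J_j/J_j^2=\Omega^{(j)}$ is non-zero.
\end{lemma}
\begin{proof}
The complex $C^{(j)}$ is the bar complex of $(B,\varepsilon_j)$ and it has the homology
$\Lambda^n\Omega^{(j)}$. We use the two spectral sequences converging to
$\Ext^*(C^{(j)},O)$. By the K\"unneth formula, the first one begins with the cobar complex of
$\ce$ at the grouplike element $\varepsilon_j$. Since $\ce$ is the direct sum of its
subcoalgebras $\ce_i$, the cohomology of this complex is
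$$
\operatorname{Cotor}_{\ce_j}(k,k)=\Ext_{k[u_j]}(k,k).
$$
It has one class in total degree $0$, which belongs to the summand $O$, and one class in the
column of $C_1^{(j)}$, of total degree $2p^j+1$. So $\Ext^*(C_{\geq1}^{(j)},O)$ is
one-dimensional, and it is detected by the restriction to the subcomplex $C_1^{(j)}$.

The second spectral sequence of $C^{(j)}_{\geq1}$ is the required one. The last claim follows
because $C_1^{(j)}=O\oplus J_j\to\Omega^{(j)}$ is zero on $O$ and is the projection on $J_j$.
\end{proof}

The row $n=1$ is the lowest row of this spectral sequence. Therefore:

\medskip
\noindent$(*)$\quad If $s\neq2p^j$ and $E^{s-r}(\Lambda^r\Omega^{(j)})=0$ for all $r\geq2$, then
$E^s(\Omega^{(j)})=0$.

\begin{theo}\label{charp}
For every $G\in\cp_w$, we have $E^i(G(\Omega))=0$ for $i\neq2w$, and $E^{2w}(G(\Omega))$ is
naturally isomorphic to the dual of $G(k)$. In particular, $\Ext^*(\Omega,O)$ is one-dimensional
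and lies in degree $2$.
\end{theo}
\begin{proof}
I. We prove that $E^i(G(\Omega))=0$ for $i<2w$, by induction on $i$ and for all $w$ at once. For
$G=I^{(j)}$, it follows from $(*)$ and the induction hypothesis. For twisted tensor powers it
then follows from the K\"unneth formula. Since $E^{i-1}(-(\Omega))$ vanishes on $\cp_w$, the
general case follows from \ref{dev}(b).

Put $H^e(G)=E^{2w+e}(G(\Omega))$. We have shown that $H^e=0$ for $e<0$, so $H^0$ is left exact.
Moreover, the rows $n\geq2$ in \ref{ss} vanish in total degrees $<4p^j+2$. Hence $H^0(I^{(j)})$
is spanned by a single class $\theta_j$, whose pullback to $J_j$ is non-zero. Thus $H^0$ is
one-dimensional on every twisted tensor power.

II. We determine $H^0$. The class $\theta_0$ has an even degree, so $\theta_0^{\otimes w}$ is
$\Sigma_w$-invariant. By left exactness it comes from a unique class $\gamma_w\in H^0(S^w)$. The
product $S^a\otimes S^b\to S^{a+b}$ pulls $\gamma_{a+b}$ back to $\gamma_a\otimes\gamma_b$, as
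can be checked on $I^{\otimes(a+b)}$.

We claim that the restriction of $\gamma_{p^j}$ to $I^{(j)}\subseteq S^{p^j}$ is non-zero. This
is clear for $j=0$. Assume it for $j$, and let $\delta$ be the pullback of $\gamma_{p^{j+1}}$
along $S^p\circ I^{(j)}\to S^{p^{j+1}}$. Then $\delta$ pulls back to a non-zero multiple of
$\theta_j^{\otimes p}$. Consequently, its pullback $\delta'$ along $S^pJ_j\to S^p\Omega^{(j)}$ is
non-zero. The projection $J_j\to\Omega^{(j)}$ is equivariant when $a$ acts on $\Omega^{(j)}$ as
the scalar $a^{p^j}$. So $\delta'$ has weight $p^{j+1}$. By \ref{coalg}(a), its restriction to
$J_j^{(1)}$ is non-zero. Hence the restriction of $\delta$ to $\Omega^{(j+1)}$ is non-zero, which
proves the claim.

It follows that the natural map
$$
\Hom(G,S^w)\to H^0(G),\qquad f\mapsto f^*\gamma_w,
$$
is non-zero, and thus bijective, on twisted tensor powers. Both functors are left exact. So the
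map is injective on quotients of twisted tensor powers and then, by \ref{dev}(a), on all $G$. Its
domain is exact in $G$, and therefore its cokernel is left exact. By \ref{dev}(b), the cokernel
is zero. In particular, $H^0$ is exact and $H^0(\Lambda^r\circ I^{(j)})=0$ for $r\geq2$.

III. We prove that $H^e=0$ for $e>0$, by induction on $e$ and for all $w$ at once. For $r\geq2$
we have
$$
E^{2p^j+e-r}(\Lambda^r\Omega^{(j)})=H^{e'}(\Lambda^r\circ I^{(j)}),\qquad
e'=e-r-2(r-1)p^j<e .
$$
This group vanishes: by I if $e'<0$, by II if $e'=0$, and by induction if $e'>0$. So $(*)$ gives
$H^e(I^{(j)})=0$. By the K\"unneth formula, $H^e$ vanishes on twisted tensor powers. The functor
$H^{e-1}$ is exact, being $H^0$ or zero. Hence $H^e$ sends epimorphisms to monomorphisms, and
\ref{dev}(b) applies.
\end{proof}

We pass to $k=\Z$. The next lemma is a version of the fact that polynomial rings over $\Fp$
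cannot be lifted functorially modulo $p^2$.

\begin{lemma}\label{extone}
Over $\cc_\Z$, we have $\Ext^1(\Omega,O/p)=0$.
\end{lemma}
\begin{proof}
Consider an extension $0\to O/p\to N\to\Omega\to0$. A lift of $dx$ to $N(\Z[x])$ defines a
natural map of sets $\partial:A\to N(A)$ lifting $d$. The expressions
$$
\alpha(x,y)=\partial(x+y)-\partial x-\partial y,\qquad
\beta(x,y)=\partial(xy)-x\partial y-y\partial x
$$
are polynomials over $\Fp$. Computing $\partial(xyz)$ in two ways, we get
$$
z\beta(x,y)+\beta(xy,z)=x\beta(y,z)+\beta(x,yz).
$$
Let $h(x)$ be the coefficient of $z$ in $\beta(x,z)$. Comparing the coefficients of $z$ gives
$\beta(x,y)+h(xy)=xh(y)+yh(x)$. So, after replacing $\partial$ by $\partial+h$, we have
$\beta=0$, and then $\partial0=0$. Computing $\partial(z(x+y))$ in two ways now gives
$\alpha(zx,zy)=z\alpha(x,y)$. Hence $\alpha$ is a linear form. Since
$\alpha(x,0)=\alpha(0,y)=0$, it is zero. Thus $\partial$ is a natural derivation and it splits
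the extension.
\end{proof}

\begin{theo}\label{vanish}
In the commutative case, $H^*(\ca;D_M)=0$ for every abelian group $M$.
\end{theo}
\begin{proof}
The modules
$$
A\mapsto\bigoplus_{A^0\to\dots\to A^q\to A}A\otimes_{A^0}\Omega(A^0),
$$
where the sum runs over chains in $\cc_\Z$, form a projective resolution of $\Omega$. It shows
that $H^*(\ca;D_M)=\Ext^*(\Omega,O\otimes M)$. By \ref{finite}, $\Omega$ also has a resolution
$Q$ by finite sums of the $P_r$. Then $Y=\Hom(Q,O)$ is a complex of free abelian groups, and our
groups are the cohomology of $Y\otimes M$. So it suffices to treat $M=\Q$ and $M=\Fp$.

I. Let $M=\Q$. The multiplication by $2$ on free abelian groups acts as $2$ on $I$ and as $2^m$
on $S^m$. Hence only $m=1$ contributes to (\ref{adj}). This summand is the rational Mac Lane
cohomology of $\Z$, which is $\Q$ in degree $0$ (see \cite{FP}). The K\"unneth formula holds for
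$\Ext^*(-,O\otimes\Q)$ as it did over $\Fp$. So the first spectral sequence from the proof of
\ref{ss} begins with the cobar complex of the coalgebra $\Q$, and it gives
$\Ext^*(C_{\geq1},O\otimes\Q)=0$. The maps
$$
a_0\otimes\dots\otimes a_n\mapsto a_0\,da_1\cdots da_n
$$
form a rational quasi-isomorphism from $C$ to the complex $\Lambda^*\Omega$ with zero
differential. Hence $\Ext^*(\Omega,O\otimes\Q)=0$.

II. Let $M=\Fp$. The $P_r$ and the maps between them are defined on all commutative rings, so we
have a complex $Q(A)$ for every commutative ring $A$. Its homology is naturally the
Andr\'e--Quillen homology of $A$ over $\Z$. Indeed, let $A_\bullet\to A$ be the standard
resolution by polynomial rings and consider the double complex
$A\otimes_{A_\bullet}Q(A_\bullet)$. In one direction it resolves
$A\otimes_{A_\bullet}\Omega^1_{A_\bullet/\Z}$. In the other one it resolves $Q(A)$, because
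$A_\bullet^r\to A^r$ is a weak equivalence.

Let $Q'$ be the resulting complex of projective modules over $\cc_{\Fp}$. Then
$\Hom(Q',O)=Y\otimes\Fp$. By the transitivity sequence of $\Z\to\Fp\to A$, we have
$H_0(Q')=\Omega$, $H_1(Q')=O$, and there is no other homology. Over $\cc_{\Fp}$,
$\Ext^*(O,O)=\Fp$ in degree $0$. So \ref{charp} shows that $Y\otimes\Fp$ has no cohomology
outside degrees $1$ and $2$, and that there is an exact sequence
$$
0\to H^1(Y\otimes\Fp)\to\Fp\to\Fp\to H^2(Y\otimes\Fp)\to0 .
$$
The group $H^1$ vanishes by \ref{extone}, and hence so does $H^2$.
\end{proof}

\begin{rem}\label{twist}
The vanishing depends on the module structure. Let $a\in A$ act on $A/p$ as $a^p$ instead of $a$.
Then $Q'$ is replaced by $Q'^{(1)}$, and \ref{charp} gives non-zero cohomology in degrees $1$ and
$2p$.
\end{rem}

\section{Free associative rings}

In this section we are in the associative case. For functors $G,N$ from an $\infty$-category
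$\cc$ to spectra, $\map_\cc(G,N)$ denotes the spectrum of natural transformations. Abelian groups
are regarded as discrete spectra.

\begin{lemma}\label{kan}
Let $\Phi:\cf'\to\cf$ be a finite coproduct preserving functor between duals of theories, and let
$G$ be a sifted colimit preserving functor from $\HAlg(\ct')$ to spectra. For every functor $N$
from $\cf$ to spectra, the canonical map
$$
\map_{\cf}(G\Phi^*,N)\to\map_{\cf'}(G,N\Phi)
$$
is an equivalence.
\end{lemma}
\begin{proof}
For $F\in\cf$, the comma-category $\Phi\downarrow F=\cf'\downarrow\Phi^*F$ has finite coproducts
and thus is sifted. The colimit of its projection to $\HAlg(\ct')$ is $\Phi^*F$. Hence $G\Phi^*$,
restricted to $\cf$, is the left Kan extension of $G|\cf'$ along $\Phi$.
\end{proof}

Let $O$ be the inclusion of $\ca$ in ring spectra. For an abelian group $M$, we have the
$O$-bimodule $N_M(A)=M\otimes\pi_0(A)$ and its cosimplicial Hochschild spectrum
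$\map_\ca(O^{\otimes\bullet},N_M)$. The $0$-th term is the value $M$ of $N_M$ at the initial
object.

\begin{propo}\label{hoch}
The projection $\Tot\map_\ca(O^{\otimes\bullet},N_M)\to M$ is an equivalence.
\end{propo}
\begin{proof}
I. Let $\cv$ be the $\infty$-category of finite sums of copies of the sphere spectrum, and let
$T:\cv\to\ca$ be the tensor algebra functor. The homotopy algebras of $\cv^{\op}$ are the
connective spectra. The diagonal $\cv\to\cv^n$ and the sum are adjoint on both sides. Together
with \ref{kan}, this gives
$$
\map_\ca(O^{\otimes n},N_M)\simeq
\map_{\cv^n}\bigl(V_1\otimes\dots\otimes V_n,\;N_MT(V_1\oplus\dots\oplus V_n)\bigr).
$$
The target functor is the sum of the functors
$M\otimes\pi_0V_{a_1}\otimes\dots\otimes\pi_0V_{a_d}$ over all words $a_1\dots a_d$ in the
letters $1,\dots,n$.

In one variable $V$, the spectrum of maps from $V$ to a constant functor vanishes, because $\cv$
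has a zero object. So does the spectrum of maps from $V$ to $G(V,V)$, whenever
$G(V,0)=G(0,V)=0$; by adjunction it is
$$
\map_\cv(V,G(V,0))\times\map_\cv(V,G(0,V)).
$$
(This is Pirashvili's vanishing lemma.) Divide the words which are not permutations into
finitely many classes, according to the least letter $a$ which does not occur exactly once, and
according to whether $a$ occurs at all. Fixing the variables other than $V_a$, we see that the
sum over each class contributes nothing. Functors from $\cv^n$ to spectra which are additive in
each variable are equivalent to spectra, by evaluation at the spheres. So each permutation
contributes $M$.

Thus $\map_\ca(O^{\otimes n},N_M)$ is discrete. It is the group $M\otimes\Z[\Sigma_n]$ of
multilinear non-commutative polynomials, with the Hochschild cofaces.

II. It remains to show that the complex $\Z[\Sigma_\bullet]$ is homotopy equivalent to $\Z$
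placed in degree $0$. This is \cite{Ma}, Theorem 13, whose idea works over $\Z$ as follows. Write
a permutation as a word in $1,\dots,n$, preceded by $0$ and followed by $n+1$. The $i$-th coface
replaces the letter $i$ by $i,i+1$ and increases the greater letters. Cut the word into maximal
runs of the form $a,a+1,\dots,b$. A coface lengthens one run and preserves the number and the
relative order of the runs. So the complex splits according to these data.

Let $Y$ be the complex with a generator $y_l$ in each degree $l\geq1$, where $dy_l=y_{l+1}$ for
odd $l$ and $dy_l=0$ for even $l$. It is contractible. A summand with $r\geq2$ runs is a shift of
$Y^{\otimes r}$, where $l$ records the length of a run. The summand with one run is the part
$l=n+2\geq2$ of $Y$, which is equivalent to $\Z$ placed at $n=0$.
\end{proof}

\begin{coro}\label{vanishass}
In the associative case, $H^*(\ca;D_M)=0$ for every abelian group $M$.
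\end{coro}
\begin{proof}
Let $\Tw(\ca)\to\ca^{\op}\times\ca$ be the twisted arrow $\infty$-category; its $q$-simplices are
the $(2q+1)$-simplices of $\ca$. The cosimplicial group computing the derived limits of $D_M$
over $\Tw(\ca)$ is the edgewise subdivision of $C^\bullet(\ca;D_M)$, and so it has the same
cohomology. Thus we have to show that the limit of $D_M$ in spectra is zero.

For a free $A$ on $m$ generators, the fibre of the multiplication $A\otimes A\to A$ is a free
bimodule on $m$ generators (cf.\ \cite{HA}, 7.3.5.1). Mapping into $N_M(A')$, we get a fibre
sequence
$$
\Tot\map(A^{\otimes\bullet},N_M(A'))\to N_M(A')\to D_M(f),
$$
natural in the object $f:A\to A'$ of $\Tw(\ca)$. The limit of $\map(G(A),N(A'))$ over $\Tw(\ca)$
is $\map_\ca(G,N)$ (\cite{GHN}, 5.1). Hence the limit of the first map is the equivalence from
\ref{hoch}.
\end{proof}

\section{Flat homotopy varieties}

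We return to both cases.

\begin{propo}\label{unique}
For a flat theory $\ct$, the space of functors $\Phi:\ca\to\cf$ lifting $\iota$ is contractible.
\end{propo}
\begin{proof}
It follows from \ref{lift}, using \ref{system} together with \ref{vanish} or \ref{vanishass}.
\end{proof}

The functor
$$
\ca\downarrow\Cat_\infty\to\Cat_\infty\times_{\Cat_1}(\Ho(\ca)\downarrow\Cat_1)
$$
is a map of left fibrations over $\Cat_\infty$ whose fibres are the spaces of liftings. By
\ref{unique}, it is an equivalence over $\Flat$. So we can regard $\Flat$ as a full subcategory
of $\ca\downarrow\Cat_\infty$. The lifting $\Phi$ preserves finite coproducts because $\iota$
does. We denote by $U:\cf\to\cR$ the restriction of $\Phi^*:\HAlg(\ct)\to\cR$. The underlying
space of $U(F_n)$ is $T_n$, with the given ring structure in the homotopy category.

\begin{propo}\label{centre}
For a flat theory $\ct$, there is a base ring $Z$ such that
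$$
\Map_{\Flat}(\cf_R,\cf)\simeq\Map(R,Z)
$$
naturally in the base ring $R$. The counit $\cf_Z\to\cf$ induces an equivalence $Z\to U(F_0)$.
\end{propo}
\begin{proof}
A functor $\cf_R\to\cf$ under $\ca$ preserves finite coproducts. Such functors correspond to
colimit preserving functors $\cR_R\to\HAlg(\ct)$ under $\cR$, and hence to right adjoints
$\HAlg(\ct)\to\cR_R$ over $\cR$. Every functor $\HAlg(\ct)\to\cR_R$ over $\cR$ preserves limits
and sifted colimits. So it is a right adjoint and it is freely determined by its restriction to
$\cf$. Therefore $\Map_{\Flat}(\cf_R,\cf)$ is the space of liftings of $U$ to $\cR_R$, that is,
the space of actions of $R$ on the object $U$ of $\Fun(\cf,\cR)$.

In the commutative case, an action is a map from the constant functor $R$ to $U$. Since $F_0$ is
initial, we can take $Z=U(F_0)$.

In the associative case, $U$ is an $E_1$-algebra in the $\infty$-category of functors from $\cf$
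to spectra, with the pointwise smash product. It has a centre. This is an $E_2$-algebra which is
universal among those acting on $U$, and its underlying object is the internal hom of
$U$-bimodules from $U$ to $U$ (\cite{HA}, 5.3.1.15, 5.3.1.30 and 4.4.1.28). Let $Z$ be its limit
over $\cf$, that is, its value at $F_0$. Then $Z$ is an $E_2$-ring, and maps $R\to Z$ correspond
to actions of $R$ on $U$. By the bar resolution, the map $Z\to U(F_0)$ is the case $N=U$ of the
projection
$$
\Tot\map_\cf(U^{\otimes\bullet},N)\to N(F_0),
$$
which is defined for every $U$-bimodule $N$. For $N=\pi_iU$, flatness gives $N\Phi=N_{M_i}$, so
the projection is an equivalence by \ref{kan} and \ref{hoch}. Both sides preserve limits in $N$.
Using the Postnikov tower of $U$, we get that $Z\to U(F_0)$ is an equivalence. In particular, $Z$
is connective.
\end{proof}

\begin{theo}\label{main}
The assignment $R\mapsto\ct_R$ is an equivalence

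{\rm(1)} from the $\infty$-category of simplicial commutative rings to that of flat theories of
commutative rings, and

{\rm(2)} from the $\infty$-category of connective $E_2$-rings to that of flat theories of
associative rings.
\end{theo}
\begin{proof}
By \ref{centre}, this functor has a right adjoint $\ct\mapsto Z$. For $\ct=\ct_R$, the
composition of the unit $R\to Z$ with the equivalence $Z\to U(F_0)=R$ is the identity. So the
unit is an equivalence.

The counit $\cf_Z\to\cf$ is essentially surjective and preserves finite coproducts. Thus it
suffices to check that it is an equivalence on each $\Map(F_1,F_n)$. Let $A\in\ca$ be free on $n$
generators. The map in question underlies the morphism $Z\otimes A\to U(F_n)$ of $\cR$ which
extends $Z\simeq U(F_0)\to U(F_n)$ and $A\to U\Phi(A)$. On homotopy groups it is the map
$M_i\otimes A_n\to\pi_i(T_n)$ from \ref{flat}, which is bijective.
\end{proof}

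Following \cite{Ro}, we call an object \textit{homotopy strongly finitely presentable} if its
hom-functor preserves sifted colimits.

\begin{theo}\label{char}
A locally small $\infty$-category $\ck$ is equivalent to that of simplicial commutative algebras
over a simplicial commutative ring iff it is cocomplete and has an object $G$ such that

{\rm(1)} $G$ is homotopy strongly finitely presentable and generates $\ck$ under colimits,

{\rm(2)} $G$ is a commutative ring object in $\Ho(\ck)^{\op}$, and

{\rm(3)} for the coproduct $nG$ of $n$ copies of $G$, the canonical map
$$
\pi_*\Map(G,0G)[x_1,\dots,x_n]\to\pi_*\Map(G,nG)
$$
is bijective for each $n$.

The same statement for associative ring objects, with variables which commute with the constants
but not with each other, characterizes connective algebras over connective $E_2$-rings.
\end{theo}
\begin{proof}
The necessity follows from \ref{standard}. Conversely, by the characterization of homotopy
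varieties (\cite{Ro}, 4.15, and \cite{HTT}, 5.5.8.22), condition (1) gives
$\ck\simeq\HAlg(\ct)$, where $\ct^{\op}$ consists of the objects $nG$. Conditions (2) and (3) say
that $\ct$ is a flat theory. So \ref{main} applies.
\end{proof}

\begin{coro}\label{nogo}
Let $\ct$ be a flat theory of commutative rings. Then the underlying space of every homotopy
$\ct$-algebra is a product of Eilenberg--Mac Lane spaces. In particular, $T_0$ cannot be the
underlying space of the sphere spectrum or of connective complex $K$-theory.
\end{coro}
\begin{proof}
By \ref{main}, the space underlies a simplicial abelian group. Neither $QS^0$ nor $\Z\times BU$
is a product of Eilenberg--Mac Lane spaces.
\end{proof}

\begin{rem}
(1) For $\ct=\ct_R$ in the commutative case, \ref{unique} says that the affine line is rigid as a
derived ring scheme. Every coherent commutative ring structure on $\mathbb A^1_R$ whose
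operations are homotopic to the usual ones is equivalent to the usual structure, and the
equivalence, taken homotopic to the identity, is unique up to a contractible choice.

(2) Proposition \ref{lift} applies to other varieties as well. We do not know the corresponding
cohomology for Lie algebras or for $C^\infty$-rings.
\end{rem}

\begin{thebibliography}{GHN}

\bibitem[Ba]{Ba} B. Badzioch, \textit{Algebraic theories in homotopy theory}, Ann. of Math. 155
(2002), 895--913.

\bibitem[BP]{BP} W. Balderrama and P. Pstr\c{a}gowski, \textit{Unstable synthetic deformations I:
Malcev theories}, arXiv:2601.08802.

\bibitem[BW]{BW} H.-J. Baues and G. Wirsching, \textit{Cohomology of small categories}, J. Pure
Appl. Algebra 38 (1985), 187--211.

\bibitem[Be]{Be} J. E. Bergner, \textit{Rigidification of algebras over multi-sorted theories},
Algebr. Geom. Topol. 6 (2006), 1925--1955.

\bibitem[Br]{Br} L. Breen, \textit{Extensions du groupe additif}, Publ. Math. IH\'ES 48 (1978),
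39--125.

\bibitem[Dr]{Dr} V. Drinfeld, \textit{Prismatization}, Selecta Math. 30 (2024).

\bibitem[DK]{DK} W. G. Dwyer and D. M. Kan, \textit{An obstruction theory for diagrams of
simplicial sets}, Indag. Math. 46 (1984), 139--146.

\bibitem[DKS]{DKS} W. G. Dwyer, D. M. Kan and J. H. Smith, \textit{Homotopy commutative diagrams
and their realizations}, J. Pure Appl. Algebra 57 (1989), 5--24.

\bibitem[FLS]{FLS} V. Franjou, J. Lannes and L. Schwartz, \textit{Autour de la cohomologie de
Mac Lane des corps finis}, Invent. Math. 115 (1994), 513--538.

\bibitem[FP]{FP} V. Franjou and T. Pirashvili, \textit{On the Mac Lane cohomology for the ring of
integers}, Topology 37 (1998), 109--114.

\bibitem[FS]{FS} E. M. Friedlander and A. Suslin, \textit{Cohomology of finite group schemes over
a field}, Invent. Math. 127 (1997), 209--270.

\bibitem[GHN]{GHN} D. Gepner, R. Haugseng and T. Nikolaus, \textit{Lax colimits and free
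fibrations in $\infty$-categories}, Doc. Math. 22 (2017), 1225--1266.

\bibitem[JP]{JP} M. Jibladze and T. Pirashvili, \textit{Cohomology of algebraic theories},
J. Algebra 137 (1991), 253--296.

\bibitem[LM]{LM} D. Lahoti and D. Manam, \textit{Cohomology theories in the moduli of ring
stacks}, arXiv:2510.09582.

\bibitem[La]{La} F. W. Lawvere, \textit{Functorial semantics of algebraic theories}, Dissertation,
Columbia University 1963.

\bibitem[Lo]{Lo} J.-L. Loday, \textit{Cyclic Homology}, Springer 1992.

\bibitem[L1]{HTT} J. Lurie, \textit{Higher Topos Theory}, Princeton University Press 2009.

\bibitem[L2]{HA} J. Lurie, \textit{Higher Algebra}, 2017.

\bibitem[L3]{SAG} J. Lurie, \textit{Spectral Algebraic Geometry}, 2018.

\bibitem[Ma]{Ma} M. Markl, \textit{Cohomology operations and the Deligne conjecture},
Czechoslovak Math. J. 57 (2007), 473--503; arXiv:math/0506170.

\bibitem[Mo]{Mo} S. Mondal, \textit{$\mathbb G_a^{\mathrm{perf}}$-modules and de Rham cohomology},
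Adv. Math. 409 (2022).

\bibitem[Ro]{Ro} J. Rosick\'y, \textit{On homotopy varieties}, Adv. Math. 214 (2007), 525--550.

\bibitem[Sc]{Sc} P. Scholze, \textit{Lectures on Condensed Mathematics}, Bonn 2019.

\bibitem[Sw]{Sch} S. Schwede, \textit{Stable homotopy of algebraic theories}, Topology 40 (2001),
1--41.

\end{thebibliography}

\end{document}
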